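\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Lang}{\mathcal L}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\E}{\mathrm E}
\newcommand{\RT}{\mathrm{RT}}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{exa}[pro]{Example}

\title{Minimal critical exponent of infinite words\\ under regular constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least critical exponent of an infinite word whose factors are accepted by a given finite automaton. Whenever this number is finite and at least $2$, we prove that it is computable and that it is the infimum of the critical exponents of the morphic words satisfying the constraint. For every integer $k\geq 3$, the constraint admits an infinite $k$-power-free word only if it admits a morphic one, and the existence of such a word is decidable. We also show that, for any real $\alpha>2$, the number of $\alpha$-power-free words avoiding a finite set of factors is either polynomially bounded or exponential. The proofs combine return words with a procedure that shortens repetitions in the order of their periods.
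\end{abstract}

\section{Introduction}

This paper concerns the smallest critical exponent that an infinite word can have when its factors must be accepted by a finite automaton, for instance when finitely many factors are forbidden. Our aim is to show that, from exponent $2$ upwards, this minimum is governed by fixed points of primitive substitutions and can be computed.

For a single word generated by a substitution, the critical exponent is well understood. Krieger~\cite{Krieger} proved that the critical exponent of a fixed point of a non-erasing morphism is algebraic or infinite. Balkov\'a, Klouda and Pelantov\'a~\cite{BKP} evaluated it, by means of bispecial factors and return words, for a large family of words coding $\beta$-integers with $\beta$ a non-simple Parry number. Simple Parry numbers were treated recently in~\cite{DM}, and automatic words in~\cite{SS}.

Much less is known about the minimum over a class of words, called the repetition threshold of the class. Without constraints it is given by Dejean's theorem~\cite{Dejean,CR,Rao}. With forbidden factors the problem goes back to Thue~\cite{Thue}, and it has been solved one instance at a time, see~\cite{Ochem,BO,Anti}. The usual solution has two parts: an exhaustive search gives the lower bound, and a suitable morphic word gives the upper bound. This practice raises three questions.

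Does a suitable morphic word always exist? For the avoidance of patterns, this question was raised by Cassaigne~\cite{Cassaigne}. Is there an algorithm that solves all instances? And is the number of admissible finite words always either polynomial or exponential? Karhum\"aki and Shallit~\cite{KS} proved such a dichotomy for unconstrained binary words, where the change occurs at exponent $7/3$. The general structural results known to us, on extendability~\cite{CS} and on transitions between power-free words~\cite{PS,Rukavicka}, also concern unconstrained words.

In the present paper we prove the following.
\begin{itemize}
\item Under any regular constraint, a finite repetition threshold that is at least $2$ is computable and is approached by morphic words. Over the binary alphabet this covers every finite threshold.
\item For an integer $k\geq3$, a regular constraint that admits an infinite $k$-power-free word admits a morphic one, and it is decidable whether this is the case.
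\item For any exponent greater than $2$ and any finite set of forbidden factors, intermediate growth does not occur.
\end{itemize}
For square-free words we obtain only the approximate statement, not the exact one.

The method rests on an alternative. If a power-free word has many factors, we glue its pieces around three markers and arrange the markers in a square-free order. If it has few factors, one of its finite factors looks the same at two scales, and this yields a substitution. Several ingredients have antecedents. Deleting a period from a power is the basic operation in free Burnside semigroups~\cite{LS} and in the study of square-free reducts~\cite{GS}. Rare factors serve as markers in~\cite{PS}. The extraction of a substitution from two equal derived words is due to Durand~\cite{Durand}; we need a version in which the derived words agree only locally and exponents are kept under control.

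Section~\ref{prelim} fixes the notation. Sections~\ref{reduction} and~\ref{returns} develop the two tools, reductions and return words. The main theorem is stated in Section~\ref{main} and proved in Section~\ref{proof}. Section~\ref{growth} deals with the number of power-free words.

\section{Preliminaries}\label{prelim}

\subsection{Combinatorics on words}

Words are taken over a finite alphabet $\A$, and $\epsilon$ is the empty word. For $z=z_0z_1\cdots z_{N-1}$ we write $|z|=N$ and $z[i,j)=z_i\cdots z_{j-1}$. The longest common prefix and suffix of two words are denoted by $\mathrm{lcp}$ and $\mathrm{lcs}$.

The word $z$ has \emph{period} $p\geq1$ if $z_i=z_{i+p}$ whenever both sides are defined. A \emph{repetition} is a word $z$ together with a period $p\leq|z|$, and its \emph{exponent} is $|z|/p$. The \emph{critical exponent} $\E(\ub)$ of a finite or infinite word $\ub$ is the supremum of the exponents of the repetitions occurring in it. A word is \emph{$\alpha$-power-free} if it contains no repetition of exponent $\geq\alpha$, and \emph{$\alpha^+$-power-free} if it contains none of exponent $>\alpha$.

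The set of factors of an infinite word $\ub$ is denoted by $\Lang(\ub)$. The word $\ub$ has \emph{linear complexity} if, for some $K$ and all $n\geq1$, it has at most $Kn$ factors of length $n$. It is \emph{uniformly recurrent} if each of its factors occurs in every sufficiently long factor. For every $\ub$ there is a uniformly recurrent $\xb$ with $\Lang(\xb)\subset\Lang(\ub)$.

An infinite word is \emph{primitive morphic} if it is the image, under a non-erasing morphism, of a fixed point of a primitive substitution. Such a word is uniformly recurrent and has linear complexity~\cite{Queffelec}.

\begin{lem}\label{windows}
Let $\gamma\geq2$ and $\E(z)\leq\gamma$.
\begin{itemize}
\item[(i)] Two occurrences of a nonempty word $w$ in $z$ are more than $|w|/\gamma$ apart.
\item[(ii)] Let $|f|\leq N/2$, and let $f$ occur in $z$ with at least $N$ letters on each side. Then at least $N/\gamma$ distinct factors of $z$ of length $N$ contain $f$.
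\end{itemize}
\end{lem}

\begin{proof}
Occurrences at distance $d$ give a repetition of exponent $1+|w|/d$, which proves (i). The factors of length $N$ covering the occurrence of $f$ start at more than $N/2$ consecutive positions. By (i), the first $\lceil N/\gamma\rceil$ of them are distinct.
\end{proof}

\subsection{Regular constraints}

A \emph{regular constraint} is a regular language $\Reg\subset\A^*$ closed under taking factors. The words avoiding a finite set of factors are the basic example. An infinite word $\ub$ is an \emph{$\Reg$-word} if $\Lang(\ub)\subset\Reg$; in other terms, the $\Reg$-words form a sofic shift. The \emph{repetition threshold} of $\Reg$ is
$$
\RT(\Reg)=\inf\{\E(\ub)\mid \ub\text{ is an $\Reg$-word}\}.
$$
Near a uniformly recurrent word, a regular constraint can be replaced by a finite one.

\begin{lem}\label{finitetype}
Let $\xb$ be a uniformly recurrent $\Reg$-word. There is $m$ such that every infinite word whose factors of length $m$ all belong to $\Lang(\xb)$ is an $\Reg$-word.
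\end{lem}

\begin{proof}
Take a deterministic automaton for $\Reg$ and keep only the set $Q$ of its accessible accepting states. Then $z\in\Reg$ if and only if $Q\cdot z\neq\emptyset$. Choose a nonempty $w\in\Lang(\xb)$ minimizing $\#(Q\cdot w)$. Every factor $z$ of $\xb$ ending in $w$ satisfies $Q\cdot z\subset Q\cdot w$, and hence $Q\cdot z=Q\cdot w$.

Let $m$ be such that $w$ occurs in all factors of $\xb$ of length $m-1$, and let $\vb$ be as in the statement. The shortest prefix of $\vb$ ending in $w$ lies in $\Lang(\xb)$. So does each factor $wr$ of $\vb$ that runs from one occurrence of $w$ to the next, and thus $(Q\cdot w)\cdot r=Q\cdot w$. By induction, $Q\cdot z=Q\cdot w\ne\emptyset$ for each of the infinitely many prefixes $z$ of $\vb$ ending in $w$.
\end{proof}

\section{Repetitions and their reductions}\label{reduction}

In this section we fix a real number $\alpha>2$ and one of the intervals $I=[\alpha,\infty)$, $I=(\alpha,\infty)$. A repetition is \emph{forbidden} if its exponent lies in $I$. A word is \emph{clean} if it contains no forbidden repetition, and \emph{$q$-clean} if it contains none of period at most $q$. Put
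$$
\lambda=2-\tfrac2\alpha,\qquad\text{so that}\qquad 1<\lambda<\min\{2,\alpha-1\}.
$$

\begin{lem}\label{oneperiod}
Let $z$ be a forbidden repetition of period $p$ containing no forbidden repetition of smaller period. Let $z'$ be its prefix of length $|z|-p$. Then $p$ is the only period of $z'$ smaller than $\lambda p$.
\end{lem}

\begin{proof}
Put $N=|z|\geq\alpha p$, and let $t<\lambda p$, $t\ne p$, be a period of $z'$. Then
$$
z_{i+t}=z_i=z_{i+p}\qquad\text{for }0\leq i<N-p-t.
$$
If $t<p$, the factor $z[t,N-t)$ has period $p-t$ and exponent $2+\frac{N-2p}{p-t}\geq\frac Np$. If $t>p$, the factor $z[p,N-p)$ has period $t-p<\frac{\alpha-2}{\alpha}p$ and length at least $(\alpha-2)p$, so its exponent exceeds $\alpha$. In both cases $z$ contains a forbidden repetition of period smaller than $p$.
\end{proof}

\begin{dfn}
For $z$ and $z'$ as in Lemma~\ref{oneperiod}, the passage from a word $xzy$ to $xz'y$ is a \emph{reduction of period $p$}.
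\end{dfn}

Deleting any $p$ consecutive letters of $z$ gives the same result. A word that is not clean can always be reduced: take a forbidden repetition of the least period.

\begin{lem}\label{reduce}
Let $xzy\to xz'y$ be a reduction of period $p$.
\begin{itemize}
\item[(i)] We have $|z'|>p$. The word $xz'$ is a prefix and $z'y$ is a suffix of both words. An occurrence in $xz'y$ lying in neither of them covers $z'$.
\item[(ii)] Every repetition of period smaller than $\lambda p$ that occurs in $xz'y$ occurs in $xzy$.
\item[(iii)] For $n\leq(\alpha-2)p$, the two words have the same factors of length $n$.
\end{itemize}
\end{lem}

\begin{proof}
Item (i) holds because $z'$ is both a prefix and a suffix of $z$. In (ii) we may assume that the repetition is $x_1z'y_1$, with $x_1$ a suffix of $x$ and $y_1$ a prefix of $y$. Its period is $p$ by Lemma~\ref{oneperiod}. Then $x_1zy_1$ has period $p$ and begins in $x_1z'y_1$. In (iii) we have $|z'|\geq n+p$. So every factor of $z$ of length $n$ occurs in $z'$, and every other factor of length $n$ of either word occurs in $xz'$ or in $z'y$.
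\end{proof}

In particular, a reduction of a $q$-clean word is $q$-clean. A reduction may create forbidden repetitions, but only of substantially larger period.

\begin{exa}
Let $I=[3,\infty)$. The only cube in $001\,0001\,001$ is $000$. Its reduction gives the cube $(001)^3$, which reduces to the clean word $001001$.
\end{exa}

Because the periods grow geometrically, such a cascade stays close to the place where it started.

\begin{lem}\label{glue}
There is a constant $C_0=C_0(\alpha)$ with the following property. Let $q\geq1$, let $P$ and $S$ be $q$-clean, and let $Y$ be any word. A sequence of reductions turns $PYS$ into a $q$-clean word $P'Y'S'$, where $P'$ is a prefix of $P$, $S'$ is a suffix of $S$, $|Y'|\leq|Y|$, and
$$
|P|-|P'|\leq C_0q+|Y|,\qquad |S|-|S'|\leq C_0q+|Y|.
$$
\end{lem}

\begin{proof}
Reduce a forbidden repetition of the least period as long as this period is at most $q$. By Lemma~\ref{reduce}(ii), the periods used never decrease.

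The form $P'Y'S'$ with $|Y'|\leq|Y|$ is preserved at each step. Indeed, the repetition being reduced lies neither in $P'$ nor in $S'$. We may therefore delete a period that overlaps or touches $Y'$, or the cut between $P'$ and $S'$ if $Y'$ is empty.

It remains to bound the loss of length. The $j$-th phase, $j\geq0$, consists of the reductions with period in $[\lambda^j,\lambda^{j+1})$. Put $P_0=P$, and obtain $P_{j+1}$ from $P_j$ by removing its last $\lceil\alpha\lambda^{j+1}\rceil$ letters, or all of them if there are fewer. Define the suffixes $S_j$ of $S$ symmetrically. We claim that before the $j$-th phase the word has the form $P_jZ_jS_j$.

Assume this for $j$. At the start of the phase, no forbidden repetition of period $t\leq q$, $t<\lambda^{j+1}$, starts in $P_{j+1}$: its part inside $P_j$ would be forbidden as well. This remains true after each reduction $xzy\to xz'y$ of the phase. To see it, let $p$ be the period of the reduction, and note that $P_{j+1}$ is a prefix of $x$. A new offending occurrence would cover $z'$, so $t=p$ by Lemma~\ref{oneperiod}. Its part in $x$ followed by $z$ would then have been an offending occurrence before the reduction. Hence the phase does not touch $P_{j+1}$, nor, by symmetry, $S_{j+1}$. The claim follows.

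Only phases with $\lambda^j\leq q$ occur. Summing a geometric series, we see that the final length is at least $|P|+|S|-C_0q$, where $C_0=2(\alpha+1)\lambda^2/(\lambda-1)$. It is also at most $|P'|+|Y|+|S'|$, which gives both inequalities.
\end{proof}

We now introduce the languages in which reductions will be performed. Let $F$ be a finite set of words of length at most $m$, and let $\K$ be the set of $m$-clean words avoiding $F$. Membership in $\K$ depends only on the factors of length at most $m'=\lfloor\alpha m\rfloor+1$.

\begin{dfn}\label{component}
For $o\in\K$ with $|o|=m'$, the \emph{component} of $o$ is
$$
\M_o=\{z\mid oxzyo\in\K\text{ for some words }x,y\}.
$$
\end{dfn}

\begin{lem}\label{closed}
The language $\K$ and its components are closed under taking factors and under reductions. There is an integer $d_0$ such that for any two words $z_1,z_2$ of a component, some word $z_1cz_2$ with $|c|\leq d_0$ lies in the same component.
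\end{lem}

\begin{proof}
Closure under factors is clear. A reduction in a word of $\K$ has period $p>m$, so its result is in $\K$ by Lemma~\ref{reduce}(i) and (ii). A reduction of $z$ is also a reduction of $oxzyo$, which settles the components.

If $ox_1z_1y_1o$ and $ox_2z_2y_2o$ lie in $\K$, so does $ox_1z_1y_1ox_2z_2y_2o$. Thus $c=y_1ox_2$ joins $z_1$ to $z_2$. A shortest joining word has no repeated factor of length $m'$, since we could cut from one occurrence to the other. Hence $d_0=(\#\A)^{m'}+m'$ suffices.
\end{proof}

\section{Return words and self-similar factors}\label{returns}

In this section we show how one finite word can certify the existence of an infinite word with almost the same critical exponent.

\begin{dfn}
A \emph{return system} over a finite alphabet $\B$ is a pair $(w,\Theta)$, where $w$ is a nonempty word and $\Theta$ is a morphism defined on $\B^*$, with the following properties. The words $\Theta(b)$, $b\in\B$, are distinct, and each $\Theta(b)w$ contains exactly two occurrences of $w$, as a prefix and as a suffix. The system is \emph{$C$-bounded} if $|w|/C\leq|\Theta(b)|\leq C|w|$ for all $b\in\B$.
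\end{dfn}

The occurrences of $w$ in $\Theta(y)w$ are exactly the positions $|\Theta(y')|$, with $y'$ a prefix of $y$. Indeed, any other occurrence would lie inside some $\Theta(b)w$. Consequently, for $t\in\B^*$,
\begin{equation}\label{occ}
\text{occurrences of $\Theta(t)w$ in $\Theta(y)w$ correspond to occurrences of $t$ in $y$.}
\end{equation}
Moreover, for $b\neq b'$ the word $\Theta(b)$ is not a suffix of $\Theta(b')$, and $\Theta(b)w$ is not a prefix of $\Theta(b')w$.

\begin{lem}\label{align}
Let $(w,\Theta)$ be a return system and $\Delta=|w|+\max_b|\Theta(b)|$. Let $J$ be a factor of $\Theta(y)w$ with period $p$ and $|J|\geq p+\Delta$. The part of $J$ from its first to its last occurrence of $w$ is $\Theta(Z)w$ for a factor $Z$ of $y$. The word $Z$ has a prefix $Y$ with $|\Theta(Y)|=p$, it has period $|Y|$, and $|J|\leq|\Theta(Z)|+2\Delta$.
\end{lem}

\begin{proof}
Every factor of length $\Delta$ contains $w$. This gives the last inequality, and it shows that the first occurrence of $w$ in $J$ is repeated $p$ positions later. Hence $Z=YZ'$ with $|\Theta(Y)|=p$. By periodicity $\Theta(Z')w$ is a prefix of $\Theta(Z)w$, so $Z'$ is a prefix of $Z$ by~\eqref{occ}.
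\end{proof}

For integer exponents we must also know exactly how far a repetition extends beyond $\Theta(Z)$.

\begin{dfn}
The \emph{type} of a return system $(w,\Theta)$ is the set of triples $(a',V,b')$, with $a',b'\in\B\cup\{\epsilon\}$ and $V\in\B^*$ nonempty, such that
\begin{equation}\label{type}
|\mathrm{lcs}(\Theta(a'),\Theta(a))|+|\mathrm{lcp}(\Theta(b')w,\Theta(b)w)|\geq|\Theta(V)|,
\end{equation}
where $b$ is the first and $a$ the last letter of $V$.
\end{dfn}

In a $C$-bounded system, \eqref{type} forces $|V|\leq3C^2$. So for given $\B$ and $C$ there are finitely many types.

\begin{dfn}\label{selfsim}
Let $C,R\geq2$ be integers and $\delta>0$. A finite word $U$ is \emph{$(C,R,\delta)$-self-similar} with \emph{marker} $w$ if
$$
U=\Theta(D)w=\Theta'(D')w'
$$
for two $C$-bounded return systems $(w,\Theta)$, $(w',\Theta')$ over the same alphabet $\B$, and
\begin{itemize}
\item[(S1)] $w'$ begins and ends in $w$, and $|w'|\geq4C^2|w|$;
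\item[(S2)] $D$ and $D'$ contain all letters of $\B$ and have the same factors of length at most $R$;
\item[(S3)] any two of the ratios $|\Theta'(b)|/|\Theta(b)|$, $b\in\B$, differ by a factor of at most $1+\delta$;
\item[(S4)] the two systems have the same type.
\end{itemize}
\end{dfn}

\begin{pro}\label{pump}
From an integer $C\geq2$ and a rational $\varepsilon>0$ one can compute $R$ and a rational $\delta>0$ with the following property. From any $(C,R,\delta)$-self-similar word $U$ with marker $w$ one can construct a primitive morphic word $\vb$ such that
\begin{itemize}
\item[(i)] all factors of $\vb$ of length at most $|w|$ occur in $U$;
\item[(ii)] $\E(\vb)\leq(1+\varepsilon)\E(U)$;
\item[(iii)] if $U$ is $k$-power-free for an integer $k\geq2$, so is $\vb$.
\end{itemize}
\end{pro}

\begin{proof}
Choose a rational $\eta\in(0,\frac12]$ with $\frac{1+\eta}{1-\eta}\leq1+\varepsilon$. Put $\delta=\eta/(2C^2)$ and $R=1+\lceil10C^2/\eta\rceil$.

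\emph{The substitution.} The words $w'$ and $\Theta'(b)w$ are factors of $U$ that begin and end in $w$. Hence $w'=\Theta(t)w$ and $\Theta'=\Theta\circ\varphi$, for a nonempty word $t\in\B^*$ and a morphism $\varphi$ of $\B^*$. By~\eqref{occ}, $D=\varphi(D')t$ and $(t,\varphi)$ is a return system. Define
$$
\Theta_j=\Theta\circ\varphi^j,\qquad w_0=w,\qquad w_{j+1}=\Theta_j(t)w_j .
$$
By~\eqref{occ} and induction, every $(w_j,\Theta_j)$ is a return system.

By (S1) we have $|\Theta'(b)|\geq4|\Theta(b')|$ for all $b,b'$, so $|\varphi(b)|\geq4$. Every $\varphi(b)$ begins in the first letter $e$ of $t$. Therefore $\yb=\lim_j\varphi^j(e)$ exists, and $\varphi$ is primitive on the letters occurring in $\yb$. We put $\vb=\Theta(\yb)$, so that $\vb=\Theta_j(\yb)$ for all $j$.

Every factor of $\yb$ of length at most $R$ occurs in both $D$ and $D'$. Indeed, such a factor of $\varphi^{j+1}(e)$ lies in $\varphi(y)$ for a factor $y$ of $\varphi^j(e)$ with $|y|\leq R$. By induction $y$ occurs in $D'$, so $\varphi(y)$ occurs in $D$, and (S2) completes the step.

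\emph{The lengths.} For nonempty $y\in\B^*$ put $f_j(y)=|\Theta_j(y)|/|\Theta(y)|$. This is a weighted mean of the values of $f_j$ on letters. Let $\rho_j$ be the quotient of the largest and the smallest of these values. We claim that
\begin{equation}\label{rho}
\rho_j\leq1+\eta\qquad\text{for all }j .
\end{equation}
Each $\varphi(b)t$ begins in $t$. Hence the shortest of the words $t$ and $\varphi(b)$, $b\in\B$, is a common prefix $t_0$ of all $\varphi(b)$. It satisfies $|\Theta(t_0)|\geq|w'|/C\geq|\Theta'(b)|/C^2$. Consequently,
$$
f_j(\varphi(b))=C^{-2}f_j(t_0)+(1-C^{-2})\,\xi_b,
$$
with $\xi_b$ between the extreme values of $f_j$. Since $f_{j+1}(b)=f_1(b)f_j(\varphi(b))$, condition (S3) gives
$$
\rho_{j+1}\leq(1+\delta)\bigl(1+(1-C^{-2})(\rho_j-1)\bigr).
$$
As $\rho_0=1$, the choice of $\delta$ yields~\eqref{rho} by induction.

Let $\ell_j=\min_b|\Theta_j(b)|$ and $\Delta_j=|w_j|+\max_b|\Theta_j(b)|$. From $\rho_j\leq2$ we get $|\Theta_j(b)|\leq2C^2\ell_j$ and $|\Theta_{j+1}(b)|\geq2|\Theta_j(b)|$. Using $|w|\leq|\Theta(t)|\leq C|\Theta'(b)|$, we also get
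$$
|w_{j+1}|=|w|+\sum_{i=0}^{j}|\Theta_i(t)|\leq3|\Theta_j(t)|\leq6C\ell_{j+1}.
$$
Thus, for $j\geq1$,
\begin{equation}\label{delta}
2\Delta_j\leq10C^2\ell_j\leq\eta(R-1)\ell_j .
\end{equation}

\emph{Proof of (i) and (ii).} Let $J$ be a factor of $\vb$, and let $j\geq0$ be the least index with $|J|\leq(R-1)\ell_{j+1}$. Then $J$ lies in $\Theta_{j+1}(y)$ for a factor $y$ of $\yb$ with $|y|\leq R$, and $y$ occurs in $D'$. If $j=0$, then $J$ occurs in $U$. This proves (i), because $\ell_1\geq|w|$.

Let $j\geq1$, and let $p$ be a period of $J$. By~\eqref{delta}, $2\Delta_j\leq\eta|J|$. If $|J|<p+\Delta_j$, then $|J|/p\leq1/(1-\eta)\leq1+\varepsilon$. Otherwise apply Lemma~\ref{align} to $J$ as a factor of $\Theta_j(\varphi(y))w_j$. The resulting word $Z$ occurs in $\varphi(y)$, hence in $D$. So $\Theta(Z)$ is a factor of $U$ with period $|\Theta(Y)|$, and~\eqref{rho} gives
$$
(1-\eta)\frac{|J|}{p}\leq\frac{|\Theta_j(Z)|}{|\Theta_j(Y)|}\leq(1+\eta)\frac{|\Theta(Z)|}{|\Theta(Y)|}\leq(1+\eta)\E(U).
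$$
This proves (ii).

\emph{Proof of (iii).} The words $y^{(0)}=e$, $y^{(i+1)}=\varphi(y^{(i)})t$ are prefixes of $\yb$ of growing length. We show by induction that the prefix $\Theta(y^{(i)})w$ of $\vb$ is $k$-power-free. For $i=0$ it is a factor of $U$.

Suppose that $\Theta(y^{(i+1)})w=\Theta'(y^{(i)})w'$ contains a repetition $J$ of period $p$ with $|J|\geq kp$. Extend $J$ on both sides as far as the period persists in this word. As $J$ does not occur in $U$, we have $|J|>(R-1)\ell_1$, and so $|J|-p\geq|J|/2\geq\Delta_1$. Lemma~\ref{align}, applied to $(w',\Theta')$, gives a factor $Z$ of $y^{(i)}$ and its prefix $Y$. If $|Z|\geq k|Y|$, then $\Theta(Y)^k$ occurs in $\Theta(y^{(i)})$, contrary to the induction hypothesis.

Otherwise $Y^k=ZV$ with $V$ nonempty. Let $b$ and $a$ be the first and last letters of $V$. The word $aZb$ has period $|Y|$. Hence $\Theta'(aZb)w'$ has period $p$, and $\Theta(aZb)w$ has period $|\Theta(Y)|$. Let $a'$ and $b'$ be the letters preceding and following $Z$ in $y^{(i)}$, or $\epsilon$ where there is none. Then $a'\neq a$ and $b'\neq b$, for otherwise $J$ would contain one more occurrence of $w'$. By the remark following~\eqref{occ},
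$$
|J|=|\mathrm{lcs}(\Theta'(a'),\Theta'(a))|+|\Theta'(Z)|+|\mathrm{lcp}(\Theta'(b')w',\Theta'(b)w')|.
$$
The inequality $|J|\geq kp=|\Theta'(ZV)|$ therefore says that $(a',V,b')$ belongs to the type of $(w',\Theta')$. By (S4) it belongs to the type of $(w,\Theta)$. So the part that $\Theta(a'Zb')w$ shares with $\Theta(aZb)w$ around $\Theta(Z)$ has length at least $k|\Theta(Y)|$. It has period $|\Theta(Y)|$ and occurs in $\Theta(y^{(i)})w$, again a contradiction.
\end{proof}

\section{Main theorem}\label{main}

With both tools at hand we can state the main result. No structure at all is assumed for the word $\ub$.

\begin{thm}\label{mainthm}
Let $\Reg$ be a regular constraint, and let $\ub$ be an $\Reg$-word with $\E(\ub)<\infty$.
\begin{itemize}
\item[(i)] For every $\gamma>\max\{2,\E(\ub)\}$ there is a primitive morphic $\Reg$-word $\vb$ with $\E(\vb)<\gamma$.
\item[(ii)] If $\ub$ is $k$-power-free for an integer $k\geq3$, there is a $k$-power-free primitive morphic $\Reg$-word.
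\end{itemize}
In particular, if $2\leq\RT(\Reg)<\infty$, then
$$
\RT(\Reg)=\inf\{\E(\vb)\mid\vb\text{ is a primitive morphic $\Reg$-word}\}.
$$
\end{thm}

The proof produces $\vb$ from a finite self-similar word. For this reason the theorem has an effective form.

\begin{thm}\label{algo}
Let the regular constraint $\Reg$ be given by a finite automaton.
\begin{itemize}
\item[(i)] There is an algorithm that, given $\Reg$ with $\RT(\Reg)<\infty$, computes $\max\{2,\RT(\Reg)\}$ to any prescribed accuracy.
\item[(ii)] Given $\Reg$ and an integer $k\geq3$, it is decidable whether a $k$-power-free $\Reg$-word exists, or equivalently, whether $\Reg$ contains infinitely many $k$-power-free words.
\end{itemize}
\end{thm}

Every binary word of length four contains a square. Over the binary alphabet, the algorithm in (i) therefore computes $\RT(\Reg)$ itself.

\section{Proof of the main theorem}\label{proof}

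We first show that a clean word with many factors can be replaced by a morphic one. Then we show that a word with few factors has a self-similar factor.

\subsection{Words with many factors}

We use the notation of Section~\ref{reduction}. Fix a component $\M$ of $\K$ that contains infinitely many clean words, and an integer $C_1$ such that
\begin{equation}\label{C1}
C_1n\geq C_0\bigl\lceil\tfrac{n}{\alpha-2}\bigr\rceil+d_0\qquad\text{for all }n\geq1 .
\end{equation}

\begin{dfn}
A word $w$ is \emph{deep} if $xwy$ is a clean word of $\M$ for some $x,y$ with $|x|=|y|=C_1|w|$.
\end{dfn}

\begin{pro}\label{many}
There is a constant $K$ with the following property. Suppose that for some $n\geq1$ there are more than $Kn$ deep words of length $n$. Then
\begin{itemize}
\item[(i)] there is a primitive morphic word $\vb$ with $\Lang(\vb)\subset\K$ and $\E(\vb)\notin I$;
\item[(ii)] for some $c>1$ and all $N$, the language $\K$ contains at least $c^N$ clean words of length $N$.
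\end{itemize}
\end{pro}

\begin{proof}
Put
$$
q_1=\bigl\lceil\tfrac n{\alpha-2}\bigr\rceil,\quad s=(2C_1+2d_0+3)n,\quad q=\bigl\lceil\tfrac{4\alpha s}{\alpha-2}\bigr\rceil+m',\quad r=\lceil\alpha q\rceil+1 .
$$
Fix a clean word $T=T_1T_2\in\M$ with $|T_1|=|T_2|=C_1n+\lceil C_0q\rceil+s+2r$. All these numbers are $O(n)$, so we can choose $K$, independent of $n$, with $Kn\geq|T|+2s$. Call a word \emph{foreign} if it has length $n$ and does not occur in $T$.

\emph{Inserting a deep word.} Let $w$ be deep and foreign, and let $W=xwy$ witness that it is deep. Join $T$ to $W$ by Lemma~\ref{closed}, and apply Lemma~\ref{glue} with $q_1$ in place of $q$. Join the result to a second copy of $T$ in the same way. By~\eqref{C1}, the occurrence of $w$ is not affected. We obtain a $q_1$-clean word $PYS\in\M$ containing $w$, with $|Y|\leq s-2n$. Here $P$ is a prefix and $S$ a suffix of $T$, each of length at least $|T|-C_1n$.

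Apply Lemma~\ref{glue} to $PYS$, now with $q$. All reductions have period greater than $q_1$, so $w$ remains a factor by Lemma~\ref{reduce}(iii). The result is a $q$-clean word
$$
P'Y'S'=T_1XT_2\in\M,\qquad |Y'|\leq s-2n,\quad |P'|,|S'|\geq|T_1|+2r .
$$
In particular, $X$ begins in the first $2r$ letters of $T_2$ and ends in the last $2r$ letters of $T_1$. All occurrences of foreign words lie within $Y'$ extended by $n$ letters on each side. The shortest factor $\Omega$ covering all of them will be called the \emph{core}. Thus
$$
X=A\Omega B,\qquad n\leq|\Omega|\leq s,\qquad |A|,|B|\geq q,
$$
and $\Omega$ contains $w$.

Since there are more than $|T|+2s$ deep words of length $n$, we can do this three times, each time with a deep foreign word that occurs in none of the previous cores. This gives words $X_i=A_i\Omega_iB_i$, $i=1,2,3$, with distinct cores.

\emph{Joining the cores.} A factor of $X_iX_j$ of length at most $r$ occurs in $X_i$, in $X_j$ or in $T$. Hence $X_iX_j$ is a $q$-clean word of $\K$, and its foreign occurrences lie in the two cores. Reduce its factor $\Omega_iB_iA_j\Omega_j$ until a clean word $Z_{ij}\in\K$ is reached.

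Each of these reductions $xzy\to xz'y$ has period greater than $q>4s$. It preserves the first $q$ and the last $q$ letters, and leaves a word longer than $q$. It also preserves the property that all foreign occurrences lie in the two cores. Indeed, every occurrence of length $n$ lies in $xz'$ or in $z'y$, and in the unreduced word the prefix $xz'$ misses the final core while the suffix $z'y$ misses the initial one. Thus
$$
Z_{ij}=\Omega_iU_{ij}\Omega_j,\qquad |U_{ij}|>2s .
$$
For a finite or infinite square-free word $y=y_0y_1y_2\cdots$ over $\{1,2,3\}$, of length at least two, put
$$
\Phi(y)=\Omega_{y_0}U_{y_0y_1}\Omega_{y_1}U_{y_1y_2}\Omega_{y_2}\cdots .
$$
An occurrence in $\Phi(y)$ either lies in one of the words $Z_{ij}$, or it covers a core $\Omega_i$ together with a letter on each side. In the second case we call it \emph{crossing}. A crossing occurrence of length at most $q$ is a factor of $X_i$. It follows that all factors of $\Phi(y)$ lie in $\K$, and that foreign words occur only in the cores.

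\emph{Crossing repetitions.} We claim that every crossing repetition $J$, of length $N$ and period $p$, satisfies
\begin{equation}\label{cross}
N<2p+4s .
\end{equation}
One of the displayed cores starts at position $i$ exactly when a foreign word starts at $i$ and none starts in $[i-s,i)$. This core ends where the last foreign word starting in $[i,i+s)$ ends. So the letters in $[i-s,i+2s)$ determine whether a core starts at $i$, and which one.

Number the positions of $J$ from $0$, and suppose $N\geq2p+4s$. Then the starting positions of the cores, together with their indices, are $p$-periodic on $[s,N-2s]$. As $J$ contains a foreign word, by periodicity one starts in $[2s,2s+p)$. Its core starts in $[s,N-2s]$, so some core starts in $[s,s+p)$. The indices of the cores starting in $[s,s+2p)$ then form a square in $y$. This contradiction proves~\eqref{cross}.

A forbidden repetition in $\Phi(y)$ would be crossing, since the $Z_{ij}$ are clean. It would have length $N>q$, since the $X_i$ are $q$-clean. But then $N-2p\geq(1-\frac2\alpha)N>4s$, contrary to~\eqref{cross}. So $\Phi(y)$ is clean.

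\emph{Conclusion.} Let $\yb$ be Thue's square-free word~\cite{Thue}, the fixed point of the primitive substitution $1\mapsto123$, $2\mapsto13$, $3\mapsto2$. The sequence of pairs $(y_i,y_{i+1})$ is again a fixed point of a primitive substitution~\cite{Queffelec}. The word $\vb=\Phi(\yb)$ is its image under $(i,j)\mapsto\Omega_iU_{ij}$, so it is primitive morphic. By~\eqref{cross}, only finitely many distinct repetitions in $\vb$ have exponent greater than $(\alpha+2)/2$. None of them is forbidden, so $\E(\vb)\notin I$.

Finally, $\Phi$ is injective and $|\Phi(y)|=O(|y|)$. The number of ternary square-free words grows exponentially~\cite{Brandenburg}, so the number of clean words of $\K$ has growth rate $c>1$. This number is submultiplicative, hence at least $c^N$ for every length $N$.
\end{proof}

\begin{cor}\label{alternative}
Let $\xb$ be a uniformly recurrent clean word that does not have linear complexity. For every $m$ there is a primitive morphic word $\vb$ with $\E(\vb)\notin I$ whose factors of length $m$ all belong to $\Lang(\xb)$.
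\end{cor}

\begin{proof}
Take $F=\A^m\setminus\Lang(\xb)$ and a factor $o$ of $\xb$ of length $m'$. By recurrence $\Lang(\xb)\subset\M_o$, and all factors of $\xb$ are deep. Now apply Proposition~\ref{many}.
\end{proof}

\subsection{Words of linear complexity}

In a word of linear complexity a factor may still recur with very long gaps. We avoid this by passing to a suitable long factor.

\begin{pro}\label{few}
Let $\xb$ be a uniformly recurrent word of linear complexity with $\E(\xb)<\infty$. There is an integer $C\geq2$ such that, for all $R$, $\delta$ and $m$, the word $\xb$ has a $(C,R,\delta)$-self-similar factor with a marker of length at least $m$.
\end{pro}

\begin{proof}
Let $\gamma=\max\{2,\E(\xb)\}$, and let $\xb$ have at most $Kn$ factors of each length $n$.

\emph{Choice of scales.} By a \emph{pair} we mean $(T,n)$ with $T\in\Lang(\xb)$ and $n\geq1$ an integer. Its \emph{ratio} is $|T|/n$. Its \emph{density} is the number of distinct factors of $T$ of length $n$, divided by $n$. A pair $(T',n')$ is \emph{below} $(T,n)$ if $T'$ is a factor of $T$ and $n'\geq n$. For integers $i\geq0$ and $c\geq1$, call a pair \emph{$(i,c)$-thick} if every pair below it of ratio at least $c$ has density at least $i/\gamma$.

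Let $i$ be the largest integer for which, with some $c$, there are $(i,c)$-thick pairs of arbitrarily large ratio. It exists because $i=0$ qualifies and densities never exceed $K$. Fix such a $c$, and put $C=\max\{4c,\lceil\gamma\rceil\}$. The maximality of $i$ means the following: for every $c'$, each pair of sufficiently large ratio has below it a pair of ratio at least $c'$ and density less than $(i+1)/\gamma$.

Let $\Lambda=8C^2+4m$, and let $H$ be an integer to be fixed later. Start from an $(i,c)$-thick pair $(T_0,n_0)$ of very large ratio. Apply the preceding statement successively to $(T_{j-1},\Lambda n_{j-1})$, with the required ratios chosen backwards from $j=H$. We obtain pairs $(T_j,n_j)$, $1\leq j\leq H$, each below the previous one and of density less than $(i+1)/\gamma$, with
$$
n_j\geq\Lambda n_{j-1},\qquad |T_H|\geq(c+3)n_H .
$$
Let $T$ be $T_H$ without its first and last $n_H$ letters.

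We claim that, for $1\leq j\leq H$, every factor $f$ of $T$ with $|f|\leq n_j/2$ occurs in every factor $T'$ of $T$ of length $cn_j$. By thickness, $T'$ has at least $in_j/\gamma$ factors of length $n_j$. By Lemma~\ref{windows}, at least $n_j/\gamma$ factors of $T_H$ of this length contain $f$. If $f$ did not occur in $T'$, these two sets would be disjoint, and $(T_j,n_j)$ would have density at least $(i+1)/\gamma$. This proves the claim.

\emph{The return systems.} Let $w_1$ be the prefix of $T$ of length $\lfloor n_1/2\rfloor$. For $j<H$, let $w_{j+1}$ be the longest prefix of $T$ that ends in $w_j$ and has length at most $n_{j+1}/2$. By the claim and $\Lambda\geq8c$,
$$
n_j/4\leq|w_j|\leq n_j/2\qquad\text{for all }j .
$$
The claim also provides a prefix $U\neq w_H$ of $T$ ending in $w_H$. It begins and ends in every $w_j$.

Cutting $U$ at the occurrences of $w_j$ gives $U=\Theta_j(D_j)w_j$. Here $(w_j,\Theta_j)$ is a return system over an alphabet $\{1,\dots,d_j\}$, all letters of which occur in $D_j$. The return words have length at most $cn_j\leq4c|w_j|$ by the claim, and at least $|w_j|/\gamma$ by Lemma~\ref{windows}. So the system is $C$-bounded.

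To bound $d_j$, put $N=2(C+1)|w_j|$. By Lemma~\ref{windows}(ii), each word $\Theta_j(b)w_j$ lies in at least $N/\gamma$ factors of $\xb$ of length $N$. By Lemma~\ref{windows}(i), each such factor contains at most $2C(C+1)$ occurrences of $w_j$. Hence $d_j\leq2C(C+1)\gamma K$.

\emph{Two similar scales.} Attach to $j$ the number $d_j$, the set of factors of $D_j$ of length at most $R$, the type of $(w_j,\Theta_j)$, and the integers
$$
\left\lfloor\frac{2\log(|\Theta_j(b)|/|w_j|)}{\log(1+\delta)}\right\rfloor,\qquad b=1,\dots,d_j .
$$
These data range over a finite set that does not depend on $H$. If $H$ exceeds its size, two indices $j<j'$ have the same data. Their return systems satisfy (S2), (S3) and (S4). Condition (S1) holds because $|w_{j'}|\geq\Lambda|w_j|/2$. Finally, $|w_j|\geq\Lambda/4\geq m$.
\end{proof}

\subsection{The morphic word and the algorithms}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
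In case (i) choose $\alpha$ with $\max\{2,\E(\ub)\}<\alpha<\gamma$, and a rational $\varepsilon>0$ with $(1+\varepsilon)\alpha<\gamma$. In case (ii) put $\alpha=k$ and $\varepsilon=1$. In both cases $\ub$ is clean for $I=[\alpha,\infty)$.

Take a uniformly recurrent $\xb$ with $\Lang(\xb)\subset\Lang(\ub)$. If $\xb$ does not have linear complexity, replace it by the word from Corollary~\ref{alternative}, with $m$ given by Lemma~\ref{finitetype}. In either case we now have a clean, uniformly recurrent $\Reg$-word $\xb$ of linear complexity.

For this word take $m$ from Lemma~\ref{finitetype} and $C$ from Proposition~\ref{few}. Then take $R$ and $\delta$ from Proposition~\ref{pump}. Proposition~\ref{few} gives a $(C,R,\delta)$-self-similar factor $U$ of $\xb$ with a marker of length at least $m$. The word $\vb$ constructed from $U$ is an $\Reg$-word by Proposition~\ref{pump}(i). In case (i) we have $\E(\vb)\leq(1+\varepsilon)\E(U)<\gamma$. In case (ii) the word $U$ is $k$-power-free, and hence so is $\vb$.
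\end{proof}

\begin{proof}[Proof of Theorem~\ref{algo}]
A \emph{certificate} consists of $C$, $\varepsilon$ and a $(C,R,\delta)$-self-similar word $U$ with its two return systems, where $R$ and $\delta$ are as in Proposition~\ref{pump}, such that the resulting $\vb$ is an $\Reg$-word. The conditions of Definition~\ref{selfsim} are finite. The last requirement is decidable as well. It says that $\Theta(\varphi^j(e))\in\Reg$ for all $j$. The tuple of transition maps of the words $\Theta(\varphi^j(b))$, $b\in\B$, determines the tuple for $j+1$ and takes finitely many values, so it suffices to compute until a tuple repeats. Certificates can therefore be enumerated.

For (ii), search in parallel for a certificate with $U$ $k$-power-free, and for a length at which $\Reg$ contains no $k$-power-free word. The first search succeeds exactly when a $k$-power-free $\Reg$-word exists, by Proposition~\ref{pump} and the previous proof. By K\"onig's lemma, the second succeeds exactly when none exists.

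For (i), each certificate gives the upper bound $(1+\varepsilon)\E(U)$ on $\RT(\Reg)$. By the previous proof, the infimum of these bounds is at most $\max\{2,\RT(\Reg)\}$. The numbers $\min\{\E(z)\mid z\in\Reg,\ |z|=n\}$ are lower bounds, and they converge to $\RT(\Reg)$ by K\"onig's lemma. Replace each bound by its maximum with $2$, and enumerate until an upper and a lower bound are sufficiently close.
\end{proof}

\section{The number of power-free words}\label{growth}

Proposition~\ref{many} shows that many deep words force exponential growth. We now show that few deep words force polynomial growth.

\subsection{Words in one component}

\begin{lem}\label{poly}
Suppose that a component $\M$ has at most $Kn$ deep words of each length $n\geq1$. Then the number of clean words of length $N$ in $\M$ is bounded by a polynomial in $N$.
\end{lem}

\begin{proof}
We reveal a clean word $z\in\M$ of length $N$ from the middle outwards. Put $C_2=4C_1+5$. For a position $e\geq N/2$ put $\ell=\lfloor(N-e)/C_2\rfloor$, and assume that $\ell\geq1$.

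If $z[e-\ell,e)$ is known, there are at most $4\alpha^2K$ possibilities for $f=z[e-\ell,e+\ell)$. Indeed, the factors of $z$ of length $4\ell$ covering this occurrence of $f$ are deep. By the proof of Lemma~\ref{windows}(ii), at least $4\ell/\alpha$ of them are distinct. On the other hand, there are at most $4K\ell$ deep words of this length, and by Lemma~\ref{windows}(i) each contains at most $4\alpha$ occurrences of $z[e-\ell,e)$.

Start with $e=\lceil N/2\rceil$. The word $z[e-\ell,e)$ is deep, so there are at most $KN$ choices for it. Then replace $e$ by $e+\ell$ repeatedly. Since $\ell$ never increases, the word $z[e-\ell,e)$ is known at each step. After $O(\log N)$ steps fewer than $C_2$ letters remain. So the right half of $z$ has polynomially many possibilities, and by symmetry so has the left half.
\end{proof}

\subsection{The case of finitely many forbidden factors}

\begin{thm}\label{dichotomy}
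Let $F$ be a finite set of words and $\alpha>2$ a real number. Let $a_N$ be the number of $\alpha$-power-free words of length $N$ avoiding $F$. Then either $a_N$ is bounded by a polynomial in $N$, or $a_N\geq c^N$ for some $c>1$ and all $N$. The same holds for $\alpha^+$-power-free words.
\end{thm}

\begin{proof}
With the appropriate interval $I$, the words being counted are the clean words of $\K$. If Proposition~\ref{many} applies to some component, the growth is exponential. Otherwise, by Lemma~\ref{poly}, each of the finitely many components has polynomially many clean words.

Let $z\in\K$, and let $o$ be its prefix of length $m'$. The part of $z$ before the last occurrence of $o$ is either shorter than $o$ or of the form $oz_1$ with $z_1\in\M_o$. After removing this part and one more letter, we are left with a word avoiding $o$. Repeating this, we write $z$ as a product of at most $(\#\A)^{m'}$ words from components and a bounded number of single letters. If $z$ is clean, so are these words, and the polynomial bound follows.
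\end{proof}

Irrational thresholds do occur. The binary words avoiding $11$, $000$ and $10101$ have threshold $(5+\sqrt5)/2$, the critical exponent of the Fibonacci word~\cite{Anti,MP}. At such a threshold the extremal words are always scarce.

\begin{cor}
Let $\alpha=\RT(\Reg)$ be finite, irrational and greater than $2$. Then every uniformly recurrent $\Reg$-word with critical exponent $\alpha$ has linear complexity. If $\Reg$ is defined by finitely many forbidden factors, the number of $\alpha$-power-free words of length $N$ in $\Reg$ is polynomially bounded.
\end{cor}

\begin{proof}
Take $I=[\alpha,\infty)$. Since $\alpha$ is irrational, a word with critical exponent $\alpha$ is clean. If the first assertion failed, Corollary~\ref{alternative} and Lemma~\ref{finitetype} would give an $\Reg$-word $\vb$ with $\E(\vb)<\alpha$. If the second failed, the previous proof shows that Proposition~\ref{many} would apply and give such a word too. Both contradict the definition of $\alpha$.
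\end{proof}

\section{Comments}

\begin{itemize}
\item We have not proved Theorem~\ref{mainthm}(ii) or Theorem~\ref{algo}(ii) for $k=2$, nor Theorem~\ref{dichotomy} for $\alpha=2$. At exponent $2$ we have $\lambda=1$, and a reduction can erase a short factor lying across the centre of a square. From a square-free $\Reg$-word, Theorem~\ref{mainthm} gives only morphic $\Reg$-words of critical exponent less than $2+\varepsilon$.

\item Propositions~\ref{pump} and~\ref{few} need no lower bound on the exponent. For an $\Reg$-word $\ub$ of linear complexity, Theorem~\ref{mainthm} thus holds for every $\gamma>\E(\ub)$, and also for $k=2$.

\item The admissible $\beta$-expansions form a sofic shift exactly when $\beta$ is a Parry number~\cite{Bertrand}. Theorems~\ref{mainthm} and~\ref{algo} therefore apply to repetitions in the digit sequences of every Parry numeration system.

\item The algorithms are exhaustive searches, and we give no bound on their running time.

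\item We do not know whether a finite threshold greater than $2$ is always attained by a morphic word, or whether it is always algebraic.
\end{itemize}

\end{document}
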